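\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathcal{C}^s}
\newcommand{\Hp}{\mathcal{H}_\perp}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
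\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\DFS}{D_{\rm FS}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title{From Local Selectivity to Global Flexibility:\\ The Cost of Shaping Quantum Feature Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum neural network can learn features only if its weights can reshape the image of the data in $\mathbb{C}P^{2^n-1}$. The criterion of almost Complete Local Selectivity (aCLS) tests this ability for one circuit block and to first order. We treat the global problem. On a data manifold of intrinsic dimension $p$, every null-homotopic feature map of smoothness $s>0$ can be approximated uniformly to accuracy $\eps$ with $O(2^n\eps^{-p/s})$ gates, and no other map can be approximated at all. The circuits use no ancillas, no tunable encodings and no entangler other than CNOT, and the data enter on one qubit. We prove a lower bound that matches up to a logarithm, even for circuits with tunable data-dependent entanglers. We then give a necessary and sufficient criterion for geometric flexibility. It depends on a single Lie algebra, generated by the encoding directions and their conjugates. If this algebra is $\mf{su}(2^n)$ or $\mf{sp}(2^{n-1})$, the architecture attains the rate $\eps^{-p/s}$. Otherwise some geometry is out of reach at every depth. In particular, aCLS is neither necessary nor sufficient. As consequences, $\lceil\log_2(p+1)\rceil$ qubits approximate any Riemannian metric on a closed data manifold, and one qubit approximates multivariate H\"older functions with the optimal exponent.
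\end{abstract}

\tableofcontents

\section{Introduction}

A quantum neural network (QNN) sends a data manifold into the space of quantum states, and the distances between the image points limit what any later measurement can distinguish. Learning features means changing these distances. This paper addresses the question that follows from this picture: \emph{which architectures can give the data an arbitrary prescribed geometry, and how many gates does it take?}

Ngairangbam and Spannowsky~\cite{NS} posed the infinitesimal version of the question. They describe a block of gates by its linear term, a Classical-to-Lie-algebra (CLA) map, and regard the block as flexible when the weight and data Jacobians of this map have maximal rank. This is the criterion of almost Complete Local Selectivity (aCLS). From it they conclude that gate angles should depend jointly on data and weights, that single-qubit encodings offer at most $3n$ directions of deformation on $n$ qubits, and that reaching all directions takes exponentially many parametrised gates, including parametrised entanglers. They leave open what happens globally, when blocks are composed.

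We answer the global question in three theorems. Theorem~\ref{thm:upper} shows that all topologically admissible feature maps of smoothness $s$ on a $p$-dimensional data manifold are approximated by one fixed ansatz with $O(2^n\eps^{-p/s})$ gates. For $s>1$ the induced metric tensor converges as well. Only $O(\eps^{-p/s})$ of the gates depend on the data, and these are fixed rotations of a single qubit. Theorem~\ref{thm:lower} shows that tunable encodings on arbitrary Pauli strings can save at most a logarithmic factor. Theorem~\ref{thm:criterion} replaces aCLS by an exact criterion, and shows that an architecture either attains this rate or has an error floor.

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{l|l|l|l}
\toprule
Reference & Target & Qubits & Guarantee\\
\midrule
\cite{NS} & tangent directions of one block & $n$ & first-order rank conditions\\
\cite{PS25} & continuous scalar function & $1$ & density, without a rate\\
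\cite{Yu24} & H\"older scalar function on a cube & growing with $1/\eps$ & rate in $d$, off a thin set\\
\cite{NST} & smooth periodic scalar function & $1$ if $d=1$, ancillas otherwise & uniform rate in $d$\\
\cite{TZS} & Sobolev scalar function & growing with $1/\eps$ & $L^2$ rate, rescaled output\\
\midrule
Theorems~\ref{thm:upper} and~\ref{thm:lower} & $n$-qubit feature map on a manifold & $n$ & $O(2^n\eps^{-p/s})$ gates, tight up to a logarithm\\
Corollary~\ref{cor:scalar} & H\"older scalar function on a manifold & $1$ & $O(\eps^{-p/s})$ gates\\
\bottomrule
\end{tabular}}
\caption{Guarantees for data re-uploading circuits. The ambient dimension of the data is $d$, its intrinsic dimension is $p\le d$, and $s$ is the smoothness of the target.}
\label{tab:compare}
\end{table}

These results also go beyond the existing approximation theory of re-uploading circuits~\cite{PS20,Schuld}, summarised in Table~\ref{tab:compare}. One qubit with fixed encodings is known to be universal for scalar functions~\cite{PS25}. A tunable encoding gate can be replaced by polylogarithmically many fixed ones~\cite{LP}, a cost since reduced to $\Theta(\log(1/\eps))$~\cite{Senge}, but these replacement theorems do not bound the size of the tunable circuit one starts from. For one input variable, sharp ancilla-free rates follow from quantum signal processing~\cite{MW,NST}, which also extends to several qubits~\cite{Laneve}. For several variables, that theory does not realise every polynomial~\cite{LW}, and the known rates for H\"older and Sobolev classes rely on linear combinations of unitaries with an index register~\cite{Yu24,NST,TZS}. On the qualitative side, ensemble control gives Lie-algebraic conditions for steering a continuum of systems at once~\cite{LK,ABS,LZ}. To our knowledge, no earlier result gives the optimal multivariate exponent without ancillas, for state-valued targets, or in terms of the intrinsic dimension.

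Our construction builds on the link between quantum signal processing and the nonlinear Fourier transform~\cite{AMT,ABOT}, and on the inversion of that transform by a fixed-point iteration for small summable coefficients~\cite{DLNW}. H\"older functions of several variables need not have summable Fourier coefficients. The main new step is to order the gates first by dyadic scale and then lexicographically, which makes the transform locally invertible in H\"older--Zygmund spaces of every positive order. We combine this with the logarithmic bound for triangular truncation~\cite{KP}, with amplitude amplification~\cite{BHMT}, and with a Fourier version of the chart decompositions used for classical networks on manifolds~\cite{CJLZ}. The lower bound is a counting argument in the tradition of~\cite{Warren,GJ}, which has been applied to scalar quantum models in~\cite{Zhao}.

Section~\ref{sec:global} defines the targets and identifies their topological restriction, and Section~\ref{sec:layers} constructs the layers. Section~\ref{sec:cost} gives the upper and lower bounds, while Section~\ref{sec:criterion} states the exact criterion and applies it to standard ansatz families. Section~\ref{sec:summary} summarises the results and their limits. The proofs are in Appendix~\ref{app:proofs}.

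\section{Global geometry and quantum feature learning}
\label{sec:global}

\subsection{Data manifolds and smooth feature maps}

Let $\X\subset(-\pi,\pi)^d$ be a non-empty compact subset of a smooth embedded submanifold of dimension $p\ge1$, equal to the closure of its interior in that submanifold. Closed manifolds, manifolds with boundary and cubes are all included. We write $N=2^n$, $\M_n=\mathbb{C}P^{N-1}$, $[\psi]$ for the ray of a vector, and $\ket0$ for the all-zero state. A circuit $U(\x)$ defines the feature map $\phi(\x)=U(\x)\ket0$.

We use the geodesic Fubini--Study distance $\DFS(\phi,\psi)=\arccos|\braket{\phi}{\psi}|$ and compare feature maps through
\begin{align*}
\err(\phi,\psi)&=\sup_{\x\in\X}\DFS(\phi(\x),\psi(\x)),\\
\dis(\phi,\psi)&=\sup_{\x,\y\in\X}\big|\DFS(\phi(\x),\phi(\y))-\DFS(\psi(\x),\psi(\y))\big| .
\end{align*}
The distortion $\dis$ ignores rigid rotations and is at most $2\err$. A differentiable feature map also induces the metric tensor $g_\psi=\mathrm{Re}\,\bra{d\psi}(1-\ket\psi\bra\psi)\ket{d\psi}$ on $\X$. We measure tensors against the Euclidean metric of $\X$.

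Smoothness is measured on the torus $\T^d=(\R/2\pi\Z)^d$. Fix a smooth even function $\beta:\R^d\to[0,1]$ that equals $1$ for $|\xi|_\infty\le1/2$ and vanishes for $|\xi|_\infty\ge1$. Let $S_j$ multiply the Fourier coefficient $\hat f(\kk)$ by $\beta(2^{-j}\kk)$, and put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. For $s>0$, the H\"older--Zygmund space $\Cs$ has the norm
\begin{equation}
\|f\|_s=\sup_{j\ge0}\,2^{js}\,\|\Delta_jf\|_\infty .
\end{equation}
It is the usual H\"older space for non-integer $s$, and it contains the $s$ times continuously differentiable functions for integer $s$. Vectors carry the Euclidean norm and matrices the operator norm. For a function on $\X$, $\|f\|_s$ is the infimum over its extensions to $\T^d$.

\subsection{Necessity of a topological condition}

Every circuit that we consider is defined and continuous on all of $\R^d$. Its feature map $\X\to\M_n$ is therefore homotopic to a constant. Two maps with $\err<\pi/2$ are homotopic to each other, along the unique shortest geodesics between their values. This gives the following restriction.

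\begin{observation}
\label{obs:top}
If $[\psi]:\X\to\M_n$ is continuous and not null-homotopic, then $\err(\phi,\psi)=\pi/2$ for every circuit.
\end{observation}

For example, no such circuit approximates the identification of $S^2\subset\R^3$ with the Bloch sphere. We therefore take as targets all the maps that Observation~\ref{obs:top} allows.\footnote{A null-homotopic map into $\M_n$ lifts continuously to unit vectors. Projecting a nearby smooth lift onto the ray and normalising gives a lift that is as smooth as the map. Working with vectors thus loses no generality. On a cube, the topological condition always holds.}

\begin{definition}
The class $\F_n(s,B)$ consists of the maps $\psi:\X\to\mathbb{C}^{N}$ with $|\psi|=1$ and $\|\psi\|_s\le B$ for which $[\psi]$ is null-homotopic in $\M_n$.
\end{definition}

Unless stated otherwise, constants $C,c>0$ depend only on $\X$, $s$ and $B$. In particular, they do not depend on $n$.

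\section{Towards a multi-scale construction of quantum layers}
\label{sec:layers}

\subsection{Mode gates from fixed uploads}

Let $\Hp$ be the orthogonal complement of $\ket0$. For $v\in\Hp$ define
\begin{equation}
A[v]=\ket v\bra0-\ket0\bra v,\qquad
e^{A[v]}\ket0=\cos|v|\,\ket0+\frac{\sin|v|}{|v|}\,v .
\end{equation}
The map $v\mapsto A[v]$ is real-linear and $\|A[v]\|=|v|$. We call $\exp A[c\,e^{i\kk\cdot\x}]$, with $\kk\in\Z^d$ and $c\in\Hp$, a \emph{mode gate}.

Split $\Hp=\mc H_1\oplus\mc H_2$, with projectors $P_1$ and $P_2$, where $\mc H_1$ is spanned by the basis states whose first qubit is $1$. Let $\Pi$ flip the first qubit unless all the other qubits are $0$. Put $Z_1=\sigma_z^{(1)}$ and $Z_2=\Pi Z_1\Pi$. Then $Z_b\ket0=\ket0$ and $Z_b=-1$ on $\mc H_b$, so that
\begin{equation}
\label{eq:mode}
\exp A[c\,e^{i\kk\cdot\x}]=e^{-\frac i2\kk\cdot\x\,Z_b}\;e^{A[c]}\;e^{\frac i2\kk\cdot\x\,Z_b}\qquad(c\in\mc H_b).
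\end{equation}
The outer factors are products of the fixed \emph{uploads} $e^{\frac i2x_a\sigma_z^{(1)}}$ and data-independent gates. No gate on the right couples weights to data, yet the generator on the left does. This coupling is invisible in the linear term of the circuit, from which the CLA map is built.

\subsection{Accessing the intrinsic dimension}

There are of order $K^d$ frequencies of size at most $K$. On $\X$, most of them are redundant.

\begin{proposition}
\label{prop:intrinsic}
There are an integer $K_0$ and a bounded linear operator $E$ on $\Cs(\T^d)$ such that $Ef=f$ on $\X$, and all frequencies of $Ef$ lie in
\begin{equation*}
\Lambda=\{\kk\in\Z^d:\ |k_a|>K_0\text{ for at most $p$ indices $a$}\}.
\end{equation*}
\end{proposition}

The proof is in Appendix~\ref{app:intrinsic}. The set $\Lambda_j=\Lambda\cap[-2^j,2^j]^d$ has at most $\binom dp(2K_0+1)^{d-p}(2^{j+1}+1)^p\le C2^{jp}$ elements.

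\subsection{General structure of multi-scale layers}

For a trigonometric polynomial $g=\sum_\kk c_\kk e^{i\kk\cdot\x}$ with values in $\Hp$, let
\begin{equation}
V[g]=\prod_{\kk}\exp A[c_\kk e^{i\kk\cdot\x}],
\end{equation}
with $\kk$ increasing lexicographically from left to right.

\begin{definition}
The multi-scale layer of $f\in\Cs(\T^d;\Hp)$ at resolution $J$ is
\begin{equation}
W_J[f]=\prod_{j=0}^{J}V[P_1\Delta_jf]\;V[P_2\Delta_jf],
\end{equation}
with $j$ increasing from left to right.
\end{definition}

To first order, $W_J[f]$ is $1+A[S_Jf]$. The higher orders do not vanish as $J$ grows, because the gates do not commute. Suppressing them with a product formula would require a growing number of repetitions and spoil the rate. We show instead that they are as smooth as $f$, so that they can be cancelled by adjusting $f$.

\begin{proposition}
\label{prop:layer}
There are $r_0,C>0$, depending only on $d$ and $s$, such that the following holds whenever $\|f\|_s,\|f'\|_s\le r\le r_0$. The layers $W_J[f]$ converge uniformly to a unitary-valued function $W[f]=1+A[f]+\mc R(f)$, where $\mc R(0)=0$ and
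\begin{equation}
\label{eq:lip}
\|\mc R(f)-\mc R(f')\|_s\le Cr\,\|f-f'\|_s .
\end{equation}
Moreover,
\begin{equation}
\label{eq:trunc}
\|W[f]-W_J[f]\|_\infty\le C2^{-Js},\qquad
\|\nabla(W[f]-W_J[f])\|_\infty\le C2^{-J(s-1)},
\end{equation}
where the second bound requires $s>1$.
\end{proposition}

This is proved in Appendix~\ref{app:layer}. Within scale $j$, non-commutativity costs a factor of order $j+1$ for each additional power of $f$. The factor $2^{-js}$ that comes with that power absorbs it, so no logarithm survives in Eq.~\eqref{eq:trunc}.

\subsection{From small to arbitrary deformations}

By Eq.~\eqref{eq:lip}, a contraction argument produces any small deformation of $\ket0$. The reflection $R=1-2\ket0\bra0$ then amplifies it.

\begin{proposition}
\label{prop:amplify}
For every $B$ there is an integer $\mu$, independent of $n$, with the following property. For every $v\in\Cs(\X;\Hp)$ with $\|v\|_s\le B$, there is an $f$ with $\|f\|_s\le r_0$ and frequencies in $\Lambda$ such that
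\begin{equation}
\label{eq:amplify}
e^{A[v(\x)]}=\big(W[f]\,R\,W[f]^\dagger R\big)^{\mu}(\x)\qquad\text{for all }\x\in\X .
\end{equation}
\end{proposition}

A bounded number of such rotations reaches every target.

\begin{proposition}
\label{prop:factor}
There are $L$ and $B'$, independent of $n$, such that every $\psi\in\F_n(s,B)$ satisfies
\begin{equation*}
[\psi]=\big[e^{A[v_1]}\cdots e^{A[v_L]}\ket0\big]\quad\text{on }\X
\end{equation*}
for some $v_i\in\Cs(\X;\Hp)$ with $\|v_i\|_s\le B'$.
\end{proposition}

The two propositions are proved in Appendices~\ref{app:amplify} and~\ref{app:factor}. Both are exact identities, so the only error in our circuits comes from the truncation at resolution $J$.

\section{Cost of geometric flexibility}
\label{sec:cost}

\subsection{Global flexibility from one encoding qubit}

\begin{theorem}
\label{thm:upper}
Fix $\X$, $s>0$ and $B$. For every $n\ge1$ and $0<\eps<1$ there is an ansatz on $n$ qubits, without ancillas, that consists of
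\begin{itemize}
\item at most $C\eps^{-p/s}$ fixed uploads $e^{\frac i2x_a\sigma_z}$, all on the first qubit, and
\item at most $C\,2^n\eps^{-p/s}$ CNOT gates and data-independent single-qubit rotations.
\end{itemize}
For every $\psi\in\F_n(s,B)$, the angles of the data-independent rotations can be chosen so that the feature map $\phi$ of the ansatz satisfies $\err(\phi,\psi)\le\eps$. If $s>1$, the same choice gives $\sup_\X|g_\phi-g_\psi|\le C\eps^{1-1/s}$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The theorem applies equally to hidden representations. If $U_\psi$ and $U_{\psi'}$ are the circuits for two targets, then $U_{\psi'}U_\psi^\dagger$ deforms the feature space of $\psi$ into that of $\psi'$ with error at most $2\eps$.

\subsection{Limits of tunable data dependence}

One might expect bilinear CLA maps and parametrised entanglers to lower this cost substantially. In the worst case over $\F_n(s,B)$ they do not.

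\begin{theorem}
\label{thm:lower}
Let $B\ge2$ and $\Omega\ge1$, and let $\eps$ be smaller than a constant depending on $\X$ and $s$. Suppose that every $\psi\in\F_n(s,B)$ is approximated with $\err\le\eps$ by some $n$-qubit circuit of at most $m$ gates. Each gate may be a CNOT or a rotation $e^{\frac i2(\w\cdot\x+\theta)G}$, with $G$ any Pauli string and $|\w|_\infty\le\Omega$. The layout may depend on $\psi$. Then
\begin{equation}
\label{eq:lower}
m\ \ge\ c\;\frac{2^n\,\eps^{-p/s}}{\log(2^n\Omega/\eps)} .
\end{equation}
If $p=d$, this holds with $\Omega$ replaced by $1$ even when the weights are unrestricted. If only $\dis\le\eps$ is required, both statements hold without the factor $2^n$ in the numerator.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Theorem~\ref{thm:upper} is thus optimal up to a factor of order $n+\log(1/\eps)$, among circuits whose weights are at most polynomial in $2^n/\eps$. The exponent $p/s$ cannot be improved even if only the pairwise distances are to be learned.

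\subsection{Prescribed metrics and scalar outputs}

Since Theorem~\ref{thm:upper} controls derivatives, it can be combined with the Nash--Kuiper theorem~\cite{Nash,Kuiper}. The target can then be an abstract metric, with no embedding given in advance.

\begin{corollary}
\label{cor:metric}
Let $\X$ be a closed manifold that embeds smoothly in $\R^{2N-2}$, with $p<2N-2$. Every smooth Riemannian metric on $\X$ is a uniform limit of metrics $g_\phi$ induced by $n$-qubit circuits of the form in Theorem~\ref{thm:upper}. The choice $n=\lceil\log_2(p+1)\rceil$ always suffices, and it exceeds the minimum by at most one qubit.
\end{corollary}

For the sphere $S^5\subset\R^6$, the running example of~\cite{NS}, two qubits therefore approximate every Riemannian metric. At the other extreme, $n=1$ gives a quantitative form of the universality theorem of~\cite{PS25} for measured outputs.

\begin{corollary}
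\label{cor:scalar}
Let $f\in\Cs(\X)$ be real, with $\|f\|_s\le B$ and $\|f\|_\infty\le b<1$. A single-qubit circuit with fixed uploads and at most $C\eps^{-p/s}$ gates satisfies $\sup_\X|\bra{\phi}\sigma_z\ket{\phi}-f|\le\eps$. Here $C$ also depends on $b$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

\section{An exact criterion for geometric flexibility}
\label{sec:criterion}

\subsection{The selective algebra}

We now let the available gates be prescribed. An \emph{architecture} on $n$ qubits consists of three ingredients:
\begin{itemize}
\item a set $\mbf K$ of non-identity Pauli strings, giving the tunable data-independent gates $e^{\frac i2\theta K}$;
\item a non-empty subset $\mbf G\subseteq\mbf K$, giving the encoding gates $e^{\frac i2\alpha(\x)G}$, where each angle is either bilinear, $\alpha=\w\cdot\x$, or a fixed coordinate, $\alpha=x_a$, and every coordinate can be uploaded through some $G$;
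\item a finite, possibly empty, set of non-parametric gates that is closed under inverses.
\end{itemize}
Its circuits are the finite products of these gates. The inclusion $\mbf G\subseteq\mbf K$ says that each encoding direction has a bias.

\begin{definition}
Let $\mc B$ be the group generated by the data-independent gates of an architecture, both tunable and non-parametric. The selective algebra is
\begin{equation}
\mf s=\mathrm{span}_\R\{\,i\,QGQ^\dagger:\ Q\in\mc B,\ G\in\mbf G\,\}.
\end{equation}
\end{definition}

This space is invariant under conjugation by $\mc B$, and $\mc B$ contains $e^{itQGQ^\dagger}$. Differentiating in $t$ shows that $\mf s$ is a Lie algebra. It can be computed by closing $i\mbf G$ under commutators with $i\mbf K$ and conjugation by the non-parametric gates.

\begin{theorem}
\label{thm:criterion}
For every architecture, exactly one of the following holds.
\begin{enumerate}
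\item[(i)] The algebra $\mf s$ is $\mf{su}(N)$, or is unitarily conjugate to the compact symplectic algebra $\mf{sp}(N/2)$. Then for all $s$, $B$ and $0<\eps<1$, every $\psi\in\F_n(s,B)$ is approximated with $\err\le\eps$ by a circuit of at most $C\eps^{-p/s}$ gates. For $s>1$ the metric tensors differ by at most $C\eps^{1-1/s}$. Here $C$ also depends on the architecture, and hence on $n$.
\item[(ii)] The algebra $\mf s$ is neither of these. Then there are $\eta>0$ and a smooth null-homotopic $\psi$ such that $\dis(\phi,\psi)\ge\eta$ for every circuit, of any depth.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:criterion}. The two algebras in case (i) are those familiar from pure-state controllability~\cite{AD}. Here the condition is imposed on $\mf s$, which can be smaller than the dynamical Lie algebra, and it yields control of all inputs at once at the optimal exponent. It does not depend on whether the encodings are tunable.

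\subsection{Diagnosing standard ansatz families}

\paragraph{aCLS is not sufficient.} Take $\mbf G=\mbf K=\{\sigma_z^{(i)}\}\cup\{\sigma_x^{(i)}\sigma_x^{(i+1)}\}$ on a chain with $2n-1\ge d$, and angles $\alpha_j=\w_j\cdot\x$. The weight Jacobian of the CLA map has full rank for $\x\neq0$, and its data Jacobian has rank $p$ for generic weights. The block thus satisfies aCLS and contains parametrised entanglers. However, $\mf s$ commutes with $\sigma_z^{\otimes n}$, whereas both algebras in case (i) act irreducibly. The architecture is in case (ii).

\paragraph{aCLS is not necessary.} In Theorem~\ref{thm:upper}, every encoding gate has zero weight Jacobian, and every entangler is a CNOT. The $3n$ bound of~\cite{NS} counts the directions in one product-encoding block. It does not constrain composed circuits, because conjugation by data-independent gates carries a single encoding direction to a spanning set of $\mf{su}(N)$.

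\paragraph{Both benchmark models of~\cite{NS} are flexible.} Their data-independent block $U_{SE}$ contains all single-qubit rotations and Ising couplings, so $\mf s=\mf{su}(N)$. The aCLS model realises any one gate per layer when the other weights are zero, so it is in case (i). The pure re-uploading model applies $U_X=\bigotimes_ae^{\frac i2x_a\sigma_x}$ in every layer. Let $Y=\sigma_z^{\otimes n}$, and let $Y_a$ be the same product with qubit $a$ omitted. Then
\begin{equation*}
U_XYU_X=Y,\qquad Y_aU_XY_aU_X=e^{ix_a\sigma_x^{(a)}} .
\end{equation*}
Up to a phase, four layers therefore give any $U_{SE}$, and two layers upload the single coordinate $2x_a$. For $\X\subset(-\pi/2,\pi/2)^d$ this model is also in case (i). The differences reported in~\cite{NS} were obtained at three layers and are compatible with this asymptotic statement.

\section{Summary and Conclusions}
\label{sec:summary}

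We asked which quantum circuits can impose an arbitrary geometry on a data manifold, and at what cost. The only restriction on the target is that it be null-homotopic. The only restriction on the architecture is that its selective algebra be $\mf{su}(2^n)$ or $\mf{sp}(2^{n-1})$. The number of gates needed for the whole smoothness class is $2^n\eps^{-p/s}$ up to a logarithm, and fixed uploads on one qubit with CNOT entanglers already achieve it. This turns the first-order design rules of~\cite{NS} into a global and quantitative criterion, and shows that tunable encodings and parametrised entanglers are not required for it.

Several questions remain. A logarithmic gap separates Theorems~\ref{thm:upper} and~\ref{thm:lower}, and we have not determined the dependence on $n$ when only pairwise distances matter. Our constants are not optimised, and those of the construction grow exponentially with the ambient dimension $d$. Finally, we prove that suitable weights exist, and not that gradient descent finds them. Tunable encodings may still help at small depth, for structured targets, or in training.

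\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Properties of the smoothness norm}
\label{app:norm}

The degree of a trigonometric polynomial is the largest $|\kk|_\infty$ among its frequencies. The operators $S_j$ are uniformly bounded in the supremum norm. For $j\ge1$, the frequencies of $\Delta_jf$ satisfy $2^{j-2}<|\kk|_\infty<2^j$. We use the following standard facts~\cite{ST,BCD}.
\begin{enumerate}
\item[(N1)] $\|f\|_\infty\le C\|f\|_s$, and bounded subsets of $\Cs$ are equicontinuous.
\item[(N2)] $\|fg\|_s\le C\|f\|_s\|g\|_s$.
\item[(N3)] For a smooth map $\gamma:\T^d\to\T^d$, the operator $f\mapsto f\circ\gamma$ is bounded on $\Cs$.
\item[(N4)] If $F$ is a smooth function of finitely many real variables, then $\|F(f)\|_s$ is bounded in terms of $F$ and $\|f\|_s$.
\item[(N5)] If $q\ge1$, and $g_j$ has degree at most $q2^j$ and $\|g_j\|_\infty\le a2^{-js}$ for all $j\ge0$, then $\|\sum_jg_j\|_s\le Cq^sa$.
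\end{enumerate}
For (N5), note that $\Delta_ig_j=0$ unless $q2^j>2^{i-2}$, and sum the geometric series.

The constants in (N1)--(N3) and (N5) do not depend on the dimension of the vectors or matrices involved. For the linear statements this follows from $\|f\|_s=\sup_{|z|=1}\|\braket zf\|_s$ and its analogue for matrix elements. For (N2), the polynomial $S_jf\,S_jg$ is annihilated by $\Delta_{j+3}$ and lies within $C2^{-js}\|f\|_s\|g\|_s$ of $fg$. In dimension-free estimates we apply (N4) only to scalar functions. By taking extensions, (N1), (N2) and (N4) also hold on $\X$, where $F$ need only be smooth near a fixed compact set containing the range of $f$.

\subsection{Proposition~\ref{prop:intrinsic}}
\label{app:intrinsic}

Near each point, the submanifold containing $\X$ is a graph over $p$ of the coordinates. Cover $\X$ by finitely many open boxes in $(-\pi,\pi)^d$ in which this holds, with coordinate sets $I_i$. Choose smooth functions $\chi_i$, compactly supported in these boxes, with $\sum_i\chi_i=1$ on $\X$. Multiplying the $i$-th graph parametrisation by a cutoff gives a smooth map $\gamma_i:\T^d\to\T^d$ that depends only on the coordinates in $I_i$ and satisfies $\gamma_i(\x)=\x$ on $\X\cap\mathrm{supp}\,\chi_i$. Define
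\begin{equation*}
T_0f=\sum_i\chi_i\cdot(f\circ\gamma_i),\qquad Tf=\sum_i(S_j\chi_i)\cdot(f\circ\gamma_i).
\end{equation*}
Then $T_0f=f$ on $\X$, and the frequencies of $Tf$ lie in $\Lambda$ with $K_0=2^j$.

Since $\chi_i$ is smooth, $\|\chi_i-S_j\chi_i\|_s\to0$. By (N2) and (N3) we can fix $j$ so that $T_0-T$ has norm at most $1/2$ on $\Cs(\T^d)$. Put $E=T(1-T_0+T)^{-1}$. For $g=(1-T_0+T)^{-1}f$ we have $f=(g-T_0g)+Ef$, and the bracket vanishes on $\X$. Acting componentwise, $E$ has the same norm on vector-valued functions. \qed

\subsection{Proposition~\ref{prop:layer}}
\label{app:layer}

We first expand a single ordered product.

\begin{lemma}
\label{lem:ordered}
On $\Hp$-valued trigonometric polynomials of degree at most $K$, we have $V[g]=1+\sum_{q\ge1}T_q(g,\dots,g)$. Here $T_q$ is real-multilinear, its values have degree at most $qK$, $T_1=A$, and
\begin{equation*}
\|T_q(g_1,\dots,g_q)\|_\infty\le\lambda^{q-1}\prod_{i=1}^q\|g_i\|_\infty,\qquad\lambda=2+d\log(2K+1).
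\end{equation*}
\end{lemma}

\begin{proof}
Write $A^i_\kk=A[\hat g_i(\kk)e^{i\kk\cdot\x}]$. Expanding the exponentials gives
\begin{equation*}
T_q(g_1,\dots,g_q)=\sum_{\kk_1\le\dots\le\kk_q}\frac{A^1_{\kk_1}\cdots A^q_{\kk_q}}{m_1!\,m_2!\cdots},
\end{equation*}
where the order is lexicographic and $m_1,m_2,\dots$ are the lengths of the runs of equal frequencies. Group the terms by their pattern, which records for each $i<q$ whether $\kk_i<\kk_{i+1}$ or $\kk_i=\kk_{i+1}$. The factorial weight is at most one and depends only on the pattern.

Let $\omega_a=(2K+1)^{d-a}$ and $D=(2K+1)^d$. The map $\kk\mapsto\omega\cdot\kk$ is strictly increasing on $[-K,K]^d\cap\Z^d$, and its values differ by less than $D$. Hence, for either relation $\sim$ in $\{<,=\}$,
\begin{equation*}
\mbf 1_{\kk\sim\kk'}=\int_{-\pi}^{\pi}e^{i\omega\cdot(\kk'-\kk)t}\,h_\sim(t)\,\frac{dt}{2\pi},\qquad h_=(t)=1,\quad h_<(t)=\sum_{l=1}^De^{-ilt}.
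\end{equation*}
Since $|h_<(t)|\le\min(D,\pi/|t|)$, the mean of $|h_<|$ is at most $1+\log D$.

Fix a pattern and insert this formula for each of its $q-1$ relations, with variables $t_1,\dots,t_{q-1}$. Set $t_0=t_q=0$ and $\tau_i=t_{i-1}-t_i$. The sums over frequencies now decouple, and the $i$-th one is
\begin{equation*}
\sum_\kk A^i_\kk\,e^{i\omega\cdot\kk\,\tau_i}=\ket{g_i(\x+\tau_i\omega)}\bra0-\ket0\bra{g_i(\x-\tau_i\omega)} .
\end{equation*}
This matrix is block off-diagonal, so its norm is the larger of the two vector norms, which is at most $\|g_i\|_\infty$. Integrating and summing over patterns gives the factor $(1+1+\log D)^{q-1}=\lambda^{q-1}$.
\end{proof}

Label the factors of $W_J[f]$ by $l=(j,b)$, in the order in which they appear. Put
\begin{equation*}
\lambda_j=2+d\log(2^{j+1}+1),\qquad\kappa=2\sum_{j\ge0}\lambda_j2^{-js}<\infty .
\end{equation*}
Multiply out the expansions of Lemma~\ref{lem:ordered}. The terms of order $q$ are indexed by sequences $l_1\le\dots\le l_q$, where a run of $q'$ equal labels stands for one factor $T_{q'}$. We make each term multilinear by placing $P_{b_i}\Delta_{j_i}f_i$ in its $i$-th slot. Because $\lambda_j\ge1$, its supremum norm is at most
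\begin{equation*}
2^{-j_qs}\prod_{i<q}\big(\lambda_{j_i}2^{-j_is}\big)\prod_{i\le q}\|f_i\|_s .
\end{equation*}
Let $\mc T_{q,j}$ be the sum of the terms with $j_q=j$. It has degree at most $q2^j$, and
\begin{equation}
\label{eq:Tqj}
\|\mc T_{q,j}(f_1,\dots,f_q)\|_\infty\le2\cdot2^{-js}\,\kappa^{q-1}\prod_i\|f_i\|_s .
\end{equation}

Take $r_0=1/(2\kappa)$. Then $W_J[f]=1+\sum_q\sum_{j\le J}\mc T_{q,j}(f,\dots,f)$, and the full double series converges absolutely and uniformly. Its sum $W[f]$ is unitary, as a limit of unitaries. Summing Eq.~\eqref{eq:Tqj} over $j>J$ and over $q$ gives the first bound in Eq.~\eqref{eq:trunc}. By Bernstein's inequality, a derivative multiplies the bound in Eq.~\eqref{eq:Tqj} by at most $Cq2^j$, which gives the second.

The terms with $q=1$ sum to $A[f]$. By (N5), the multilinear map $\mc T_q=\sum_j\mc T_{q,j}$ has norm at most $Cq^s\kappa^{q-1}$ on $\Cs$. Changing one argument at a time,
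\begin{equation*}
\|\mc R(f)-\mc R(f')\|_s\le C\sum_{q\ge2}q^{s+1}(\kappa r)^{q-1}\|f-f'\|_s\le C'r\|f-f'\|_s .
\end{equation*}
This is Eq.~\eqref{eq:lip}. \qed

\subsection{Proposition~\ref{prop:amplify}}
\label{app:amplify}

Write $\mc R(f)\ket0=a(f)\ket0+b(f)$, with $b(f)$ valued in $\Hp$. For $u\in\Cs(\T^d;\Hp)$ consider the map
\begin{equation*}
\Phi(f)=E\big(u+a(f)\,u-b(f)\big).
\end{equation*}
Suppose that $\|u\|_s\le\rho=r/(2\|E\|)$. By Eq.~\eqref{eq:lip} and (N2), on the ball $\|f\|_s\le r$ we have $\|\Phi(f)\|_s\le r/2+Cr^2$, and $\Phi$ has Lipschitz constant at most $Cr$. Fix $r\le r_0$ so small that $\Phi$ is a contraction of this ball. Its fixed point $f$ has frequencies in $\Lambda$ and satisfies $f+b(f)=(1+a(f))u$ on $\X$. Hence
\begin{equation}
\label{eq:small}
W[f]\ket0=(1+a(f))\,(\ket0+u)\quad\text{on }\X .
\end{equation}
The left side is a unit vector, so its ray is $[\ket0+u]$.

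Extend $v$ to an $\Hp$-valued function on $\T^d$ of norm at most $2B$. Put $y=v/(2\mu)$ and $u=y\tan|y|/|y|$. The factor $\tan|y|/|y|$ is a power series in $\braket yy$. By (N2), we have $\|u\|_s\le\rho$ once $\mu$ is large enough in terms of $\X$, $s$ and $B$. Equation~\eqref{eq:small} then says that $W[f]\ket0$ and $e^{A[y]}\ket0$ agree on $\X$ up to a phase. The reflection about a vector ignores its phase, and $RA[y]R=-A[y]$. Therefore, on $\X$,
\begin{equation}
\label{eq:reflect}
W[f]\,R\,W[f]^\dagger R=e^{A[y]}Re^{-A[y]}R=e^{2A[y]} .
\end{equation}
Raising this to the power $\mu$ gives Eq.~\eqref{eq:amplify}. \qed

\subsection{Proposition~\ref{prop:factor}}
\label{app:factor}

\begin{lemma}
\label{lem:chain}
Let $0<\vartheta<1$. Every $\psi\in\F_n(s,B)$ is the end of a chain $\ket0=\psi_0,\psi_1,\dots,\psi_L=\psi$ of unit-vector-valued maps on $\X$ with $|\braket{\psi_{i-1}}{\psi_i}|\ge\vartheta$ everywhere. The length $L$ and the norms $\|\psi_i\|_s$ are bounded uniformly over $\F_n(s,B)$. For $\vartheta=1/2$, the bounds do not depend on $n$.
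\end{lemma}

\begin{proof}
First fix $n$ and one target. Lift its null-homotopy through the Hopf fibration, to obtain a continuous homotopy of unit vectors between $\psi$ and a map $e^{i\theta(\x)}\ket0$. Subdivide it finely, and replace the intermediate maps by nearby smooth ones. This gives a chain for that target. By (N1) and the Arzel\`a--Ascoli theorem, $\F_n(s,B)$ has a finite $(1-\vartheta)$-net in the supremum norm, drawn from the class itself. Each target is one step away from a member of the net, so the bounds are uniform for fixed $n$.

Now take $\vartheta=1/2$. By (N1), there are points $\x_1,\dots,\x_{N_0}\in\X$, chosen independently of $n$ and $\psi$, such that each value $\psi(\x)$ is within $1/4$ of some $\psi(\x_i)$. The finitely many $n$ with $N\le N_0+1$ are covered above. If $N>N_0+1$, choose a unit vector $z$ orthogonal to $\ket0$ and to all the $\psi(\x_i)$. Then $|\braket z\psi|\le1/4$ on $\X$. In the chain
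\begin{equation*}
\ket0,\qquad\frac{\ket0+z}{\sqrt2},\qquad z,\qquad\frac{z+\psi}{|z+\psi|},\qquad\psi ,
\end{equation*}
consecutive overlaps are at least $\sqrt{3/8}$. The norms are bounded by (N2) and (N4), since $|z+\psi|^2\ge3/2$.
\end{proof}

Take the chain with $\vartheta=1/2$, and put $U_0=1$. Suppose that $U_{i-1}$ is unitary-valued, with $[U_{i-1}\ket0]=[\psi_{i-1}]$. Write $U_{i-1}^\dagger\psi_i=h\,(\ket0+u)$, where $h$ is a scalar function and $u$ is valued in $\Hp$. Then $1/2\le|h|\le1$ and $|u|^2\le3$. Define
\begin{equation*}
v_i=\frac{\arctan|u|}{|u|}\,u,\qquad U_i=U_{i-1}e^{A[v_i]},
\end{equation*}
so that $[U_i\ket0]=[\psi_i]$. We have
\begin{equation*}
e^{A[v]}=1+\frac{\sin|v|}{|v|}A[v]+\frac{1-\cos|v|}{|v|^2}A[v]^2 .
\end{equation*}
All scalar factors in this construction are smooth functions of $h$, $|u|^2$ or $|v_i|^2$. By (N2) and (N4), $\|v_i\|_s$ and $\|U_i\|_s$ are bounded in terms of $\|U_{i-1}\|_s$ and $\|\psi_i\|_s$, independently of $n$. Induction over the boundedly many steps finishes the proof. Shorter chains are padded with $v_i=0$. \qed

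\subsection{Theorem~\ref{thm:upper}}
\label{app:upper}

\paragraph{Accuracy.} By Propositions~\ref{prop:amplify} and~\ref{prop:factor}, there are $f_1,\dots,f_L$ such that
\begin{equation*}
\tilde\psi=\prod_{i=1}^L\big(W[f_i]\,R\,W[f_i]^\dagger R\big)^\mu\ket0
\end{equation*}
has the same ray as $\psi$ on $\X$. Let $\phi$ be the same expression with $W_J$ in place of $W$. There are boundedly many unitary factors, so Eq.~\eqref{eq:trunc} gives $\|\phi-\tilde\psi\|_\infty\le C2^{-Js}$. For unit vectors, $\DFS(\phi,\tilde\psi)\le\frac\pi2|\phi-\tilde\psi|$. Choose the least $J\ge0$ for which the resulting bound on $\err$ is at most $\eps$. Then $2^J\le C\eps^{-1/s}$.

If $s>1$, the factors also have uniformly bounded derivatives, so $\|\nabla(\phi-\tilde\psi)\|_\infty\le C2^{-J(s-1)}$. The tensor $g$ is invariant under $\x$-dependent phases. Thus $g_{\tilde\psi}=g_\psi$ on the interior of $\X$, and on all of $\X$ by continuity. The bound on $g_\phi-g_\psi$ follows.

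\paragraph{Uploads.} Let $\kk_1<\dots<\kk_M$ be all the elements of $\Lambda_j$, allowing zero coefficients. By Eq.~\eqref{eq:mode},
\begin{equation*}
V[P_b\Delta_jf]=e^{-\frac i2\kk_1\cdot\x Z_b}\,e^{A[c_1]}\,e^{-\frac i2(\kk_2-\kk_1)\cdot\x Z_b}\,e^{A[c_2]}\cdots e^{A[c_M]}\,e^{\frac i2\kk_M\cdot\x Z_b} .
\end{equation*}
An inverse upload is an upload conjugated by $\sigma_x$. The number of uploads is therefore the $\ell^1$-length of the path $0,\kk_1,\dots,\kk_M,0$.

Fix a coordinate $a$, and group the frequencies by their first $a-1$ entries. Each group is a consecutive stretch of the path. The set $\Lambda_j$ is preserved when an entry changes sign or decreases in modulus. Within a group, $k_a$ therefore runs monotonically through all the integers of some interval $[-t,t]$. Counting the moves from $0$ and back to $0$, the group contributes at most $4t$ to the variation of $k_a$, and it has at least $2t+1$ elements. The path thus has length at most $2d|\Lambda_j|$. Summing over $j\le J$, over $b$ and over the $2\mu L$ layers gives at most $C2^{Jp}\le C'\eps^{-p/s}$ uploads.

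\paragraph{Other gates.} Up to a global phase, any $n$-qubit state can be prepared, and any diagonal unitary can be implemented, with $O(2^n)$ CNOT gates and single-qubit rotations, in a fixed layout and without ancillas~\cite{Mottonen,SBM}. This covers $R$. It also covers $\Pi$, which is diagonal after a Hadamard gate on the first qubit. If $O$ prepares $e^{A[c]/2}\ket0$, then $e^{A[c]}=ORO^\dagger R$, as in Eq.~\eqref{eq:reflect}. The circuit contains at most $C2^{Jp}$ such operations. Its layout depends on $L$, $\mu$, $\Lambda$, $J$ and $n$, but not on $\psi$. \qed

\subsection{Theorem~\ref{thm:lower}}
\label{app:lower}

Up to a phase, a CNOT is a product of three Pauli rotations with constant angles. At the cost of tripling $m$, we may assume that every circuit consists of exactly $m$ Pauli rotations, with $\theta\in[0,4\pi]$.

\paragraph{A family of targets.} Put $\delta=8\eps\le1/2$ and $h=C_1\delta^{1/s}$. Since $\X$ contains a graph over an open subset of $\R^p$, it contains points $\x_1,\dots,\x_M$ that are $h$-separated in the maximum norm, with $M$ comparable to $h^{-p}$. If $p=d$, we take them in $h\Z^d$. Let $\zeta$ be a smooth bump with $0\le\zeta\le1$ and $\zeta(0)=1$, supported in $|\x|_\infty<1/2$. Put $T=M(N-1)$, and for $\sigma\in\{\pm1\}^T$ define
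\begin{equation*}
v_\sigma(\x)=\frac{\delta}{\sqrt{N-1}}\sum_{i=1}^M\zeta\Big(\frac{\x-\x_i}h\Big)\sum_{a=1}^{N-1}\sigma_{ia}\ket a,\qquad\psi_\sigma=e^{A[v_\sigma]}\ket0 .
\end{equation*}
The supports are disjoint, so derivatives of order $l$ are bounded by $C_l\,\delta h^{-l}$. This gives $\|v_\sigma\|_s\le C\delta h^{-s}$. For large $C_1$, (N2) yields $\|\psi_\sigma\|_s\le2$. Scaling $v_\sigma$ to zero is a null-homotopy, so $\psi_\sigma\in\F_n(s,B)$.

Assign to a feature map $\phi$ the signs of the $T$ numbers
\begin{equation}
\label{eq:signs}
\mathrm{Re}\,\braket a{\phi(\x_i)}\braket{\phi(\x_i)}0 .
\end{equation}
For $\psi_\sigma$, these numbers have signs $\sigma_{ia}$ and modulus $\sin(2\delta)/(2\sqrt{N-1})\ge4\eps/\sqrt{N-1}$. If $\err(\phi,\psi_\sigma)\le2\eps$, the two projectors at $\x_i$ differ by at most $2\eps$ in norm. For each $i$, the squared errors in Eq.~\eqref{eq:signs} then sum to at most $4\eps^2$, so at most a quarter of the signs are wrong or zero. By Hoeffding's inequality, one sign vector agrees in three quarters of its entries with at most $2^Te^{-T/8}$ choices of $\sigma$. Any family of circuits that approximates all the $\psi_\sigma$ within $2\eps$ thus produces at least $e^{T/8}$ sign vectors.

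\paragraph{Bounded weights.} Rounding all the parameters to a grid of spacing $c\eps/m$ moves the feature map by at most $\eps$ in $\err$. Including the choice of Pauli strings, there are at most $\big(4^n(Cm\Omega/\eps)^{d+1}\big)^m$ rounded circuits. Hence
\begin{equation*}
m\,\big(n\log4+(d+1)\log(Cm\Omega/\eps)\big)\ge T/8 .
\end{equation*}
If $m\ge T$, Eq.~\eqref{eq:lower} is immediate. Otherwise $\log m\le C\log(2^n/\eps)$, and it follows from the last inequality.

\paragraph{Unrestricted weights for $p=d$.} Each $\x_i/h$ has integer entries of modulus at most $\pi/h$. The gate $e^{\frac i2(\w\cdot\x_i+\theta)G}$ is therefore a polynomial of degree at most $C/h$ in the sines and cosines of $hw_a/2$ and $\theta/2$. For a fixed sequence of Pauli strings, the numbers in Eq.~\eqref{eq:signs} are real polynomials of degree $D\le Cm/h$ in $P=2(d+1)m$ variables. If $T<P$, we are done. For $T\ge P$, Warren's theorem bounds the number of sign vectors in $\{-1,0,1\}^T$ by $(8eDT/P)^P$~\cite{Warren,GJ}. Thus $4^{nm}(CT/h)^{P}\ge e^{T/8}$, which is Eq.~\eqref{eq:lower} with $\Omega=1$.

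\paragraph{Distortion.} Use instead $v_\sigma=\delta\sum_{i\ge2}\frac{1+\sigma_i}2\,\zeta((\x-\x_i)/h)\ket1$, with $T=M-1$. The distance between $\psi_\sigma(\x_1)$ and $\psi_\sigma(\x_i)$ is $\delta$ or $0$ according to $\sigma_i$. Even after rounding, the approximating circuit reproduces it within $3\eps<\delta/2$. The signs of $\cos^2(\delta/2)-|\braket{\phi(\x_1)}{\phi(\x_i)}|^2$ therefore equal $\sigma_i$, and all $2^T$ sign vectors occur. Both counts apply as before. \qed

\subsection{Theorem~\ref{thm:criterion}}
\label{app:criterion}

Let $S\subseteq SU(N)$ be the connected Lie subgroup with algebra $\mf s$, and let $\bar S$ be its closure. The group $S$ is normalised by $\mc B$ and contains every encoding gate. We use the following classification: a closed connected subgroup of $SU(N)$ acts transitively on $\M_n$ if and only if it is $SU(N)$ or a conjugate of $Sp(N/2)$~\cite{MS,AD}. Both groups have simple Lie algebras, and $\mf s$ is a non-zero ideal in the algebra of $\bar S$. Hence $\bar S$ is transitive exactly in case (i), and then $S=\bar S$.

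\paragraph{Case (ii).} Moving all data-independent gates to the right writes any circuit as $U(\x)=S(\x)Q$, with $S(\x)\in S$ and $Q$ independent of $\x$. Its feature space therefore lies in one $\bar S$-orbit, which is a proper closed subset of $\M_n$.

Let $z_1,z_2,\dots$ be dense in $\M_n$. We claim that, for some $M$, no $M$-tuple within one orbit reproduces all the distances among $z_1,\dots,z_M$ to within $1/M$. Suppose that such tuples existed for every $M$. A diagonal subsequence would converge to points $y_1,y_2,\dots$ with exactly the distances of the $z_i$. These points lie in one orbit, because $\bar S$ is compact. The assignment $z_i\mapsto y_i$ would extend to a distance-preserving map from $\M_n$ into that orbit. This is impossible, since a distance-preserving map of a compact metric space into itself is onto.

Choose distinct points $\x_1,\dots,\x_M\in\X$ and a linear function $\ell$ that separates them. Choose a smooth curve $\gamma$ of unit vectors, defined on $\R$, with $[\gamma(\ell(\x_i))]=z_i$. The target $\psi=\gamma\circ\ell$ is smooth and null-homotopic, and $\dis(\phi,\psi)\ge1/M$ for every circuit.

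\paragraph{Case (i), constant gates.} Choose a basis of $\mf s$ from the elements $iQGQ^\dagger$. The corresponding one-parameter groups consist of data-independent circuits of fixed length. Their product covers a neighbourhood of the identity in $S$, and a finite power of this neighbourhood covers the compact connected group $S$. Every element of $S$ is thus a data-independent circuit of bounded length.

If $S=SU(N)$, each $G\in\mbf G$ is conjugate under $S$ to $\sigma_z^{(1)}$. Every gate in Theorem~\ref{thm:upper} is then, up to a phase, a circuit of bounded length in the architecture, and the claim follows.

\paragraph{Case (i), symplectic group.} Now $S$ is the group of unitaries that commute with an anti-unitary $\Theta$ satisfying $\Theta^2=-1$. For $G\in\mbf G$, the condition $iG\in\mf s$ means $G\Theta=-\Theta G$. An orthonormal basis $(z_a)$ of the $+1$ eigenspace of $G$ therefore extends to an orthonormal basis $(z_a,\Theta z_a)$ of $\mathbb{C}^N$. Any two bases of this form are related by an element of $S$. Hence all the operators $\pm G$, with $G\in\mbf G$, are conjugate under $S$. For one fixed $G$, all the gates $e^{\pm\frac i2x_aG}$ are thus available at bounded cost.

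On the plane $\mc P$ spanned by $z_1$ and $\Theta z_1$, the operator $G$ acts as $\sigma_z$. The group $SU(\mc P)$, extended by the identity on $\mc P^\perp$, lies in $S$. For $n=1$, the circuit $(W_JRW_J^\dagger R)^\mu$ is a product of mode gates alone, because conjugation by $R$ sends mode gates to mode gates. In Eq.~\eqref{eq:mode}, replace $\sigma_z$ by $G$ and regard $e^{A[c]}$ as an element of $SU(\mc P)$. The result acts as the mode gate on $\mc P$ and as the identity on $\mc P^\perp$. Put $H=\ket{\Theta z_1}\bra{z_1}-\ket{z_1}\bra{\Theta z_1}$. By Propositions~\ref{prop:layer} and~\ref{prop:amplify}, for every real $f$ in a bounded subset of $\Cs(\X)$, the unitary $e^{f(\x)H}$ is approximated with $C2^{Jp}$ gates and with the errors of Eq.~\eqref{eq:trunc}, up to a constant factor.

Since $\mf s$ is simple, it has a basis $H_1,\dots,H_t$ of $S$-conjugates of $H$, and the same approximation holds for each $H_a$. By transitivity, the map $\tau\mapsto[\prod_ae^{\tau_aH_a}\ket0]$ is a submersion at $0$. It has a smooth right inverse $\tau(\cdot)$ on a neighbourhood of $\{[y]:|\braket0y|\ge\vartheta\}$, for some $\vartheta<1$. Take the chain of Lemma~\ref{lem:chain} for this $\vartheta$, and define
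\begin{equation*}
U_0=1,\qquad U_i=U_{i-1}\prod_{a=1}^t\exp\Big(\tau_a\big([U_{i-1}^\dagger\psi_i]\big)H_a\Big).
\end{equation*}
By induction, $[U_i\ket0]=[\psi_i]$. By (N2) and (N4), all the coefficient functions are bounded in $\Cs$, uniformly over $\F_n(s,B)$. We approximate each of the $Lt$ factors and conclude as in Appendix~\ref{app:upper}. \qed

\subsection{Corollaries~\ref{cor:metric} and~\ref{cor:scalar}}
\label{app:cor}

The Nash--Kuiper theorem~\cite{Nash,Kuiper} states that a strictly short smooth embedding of a closed Riemannian manifold into a Riemannian manifold of higher dimension can be uniformly approximated by isometric embeddings of class $C^1$. Equip $\Hp\cong\R^{2N-2}$ with the Fubini--Study metric through the chart $u\mapsto[\ket0+u]$. A sufficiently small multiple of any smooth embedding $\X\to\Hp$ is strictly short for the prescribed metric $g$. Hence there is a $C^1$ map $u$ that induces $g$. A smooth map $u'$ that is $C^1$-close to $u$ induces a metric uniformly close to $g$. The target $(\ket0+u')/|\ket0+u'|$ is smooth and null-homotopic, so Theorem~\ref{thm:upper} applies with $s=2$.

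By Whitney's theorem, $\X$ embeds in $\R^{2p}$, so $2^n\ge p+1$ suffices. Conversely, a map that induces a positive-definite metric is an immersion, which requires $2^{n+1}-2\ge p$. This proves Corollary~\ref{cor:metric}.

For Corollary~\ref{cor:scalar}, take $\psi=\sqrt{(1+f)/2}\,\ket0+\sqrt{(1-f)/2}\,\ket1$, for which $\bra\psi\sigma_z\ket\psi=f$. It is bounded in $\Cs$ by (N4), and scaling $f$ to zero is a null-homotopy. Expectation values of $\sigma_z$ in two states differ by at most twice their Fubini--Study distance. It remains to apply Theorem~\ref{thm:upper} with $n=1$ and accuracy $\eps/2$. \qed

\begin{thebibliography}{99}
\small

\bibitem{NS} V.~S.~Ngairangbam and M.~Spannowsky, \emph{From reachability to learnability: geometric design principles for quantum neural networks}, arXiv:2603.03071.

\bibitem{PS25} A.~P\'erez-Salinas, M.~Yaghubi Rad, A.~Barthe and V.~Dunjko, \emph{Universal approximation of continuous functions with minimal quantum circuits}, arXiv:2411.19152.

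\bibitem{Yu24} Z.~Yu, Q.~Chen, Y.~Jiao, Y.~Li, X.~Lu, X.~Wang and J.~Z.~Yang, \emph{Non-asymptotic approximation error bounds of parameterized quantum circuits}, NeurIPS (2024), arXiv:2310.07528.

\bibitem{NST} A.~Neufeld, P.~Schmocker and V.~K.~Tran, \emph{Approximation rates of quantum neural networks for periodic functions via Jackson's inequality}, arXiv:2511.16149.

\bibitem{TZS} J.~Tang, J.~Zhang and X.~Sun, \emph{SAQNN: spectral adaptive quantum neural network as a universal approximator}, arXiv:2602.09718.

\bibitem{PS20} A.~P\'erez-Salinas, A.~Cervera-Lierta, E.~Gil-Fuster and J.~I.~Latorre, \emph{Data re-uploading for a universal quantum classifier}, Quantum \textbf{4} (2020) 226.

\bibitem{Schuld} M.~Schuld, R.~Sweke and J.~J.~Meyer, \emph{Effect of data encoding on the expressive power of variational quantum-machine-learning models}, Phys. Rev. A \textbf{103} (2021) 032430.

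\bibitem{LP} A.~Y.~Liu and L.~Pira, \emph{The cost of removing tunability in quantum data re-uploading}, arXiv:2606.25598.

\bibitem{Senge} S.~Senge, \emph{LAIF: autoresearch for the rest of us}, arXiv:2612.01141, Section 10.30.4.

\bibitem{MW} D.~Motlagh and N.~Wiebe, \emph{Generalized quantum signal processing}, PRX Quantum \textbf{5} (2024) 020368.

\bibitem{Laneve} L.~Laneve, \emph{Quantum signal processing over SU(N)}, arXiv:2311.03949.

\bibitem{LW} L.~Laneve and S.~Wolf, \emph{On multivariate polynomials achievable with quantum signal processing}, arXiv:2407.20823.

\bibitem{LK} J.-S.~Li and N.~Khaneja, \emph{Ensemble control of Bloch equations}, IEEE Trans. Automat. Control \textbf{54} (2009) 528.

\bibitem{ABS} A.~Agrachev, Y.~Baryshnikov and A.~Sarychev, \emph{Ensemble controllability by Lie algebraic methods}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016) 921.

\bibitem{LZ} J.-S.~Li and W.~Zhang, \emph{Ensemble control on Lie groups}, arXiv:2008.03243.

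\bibitem{AMT} M.~Alexis, G.~Mnatsakanyan and C.~Thiele, \emph{Quantum signal processing and nonlinear Fourier analysis}, Rev. Mat. Complut. \textbf{37} (2024) 655.

\bibitem{ABOT} M.~Alexis, L.~Becker, D.~Oliveira e Silva and C.~Thiele, \emph{An SU(2n)-valued nonlinear Fourier transform}, arXiv:2601.03987.

\bibitem{DLNW} Y.~Dong, L.~Lin, H.~Ni and J.~Wang, \emph{Infinite quantum signal processing}, Quantum \textbf{8} (2024) 1558.

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970) 43.

\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp. Math. \textbf{305} (2002) 53.

\bibitem{CJLZ} M.~Chen, H.~Jiang, W.~Liao and T.~Zhao, \emph{Efficient approximation of deep ReLU networks for functions on low dimensional manifolds}, NeurIPS (2019).

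\bibitem{Warren} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968) 167.

\bibitem{GJ} P.~W.~Goldberg and M.~R.~Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Mach. Learn. \textbf{18} (1995) 131.

\bibitem{Zhao} H.~Zhao, L.~Lewis, I.~Kannan, Y.~Quek, H.-Y.~Huang and M.~C.~Caro, \emph{Learning quantum states and unitaries of bounded gate complexity}, PRX Quantum \textbf{5} (2024) 040306.

\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. Math. \textbf{60} (1954) 383.

\bibitem{Kuiper} N.~H.~Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955) 545, 683.

\bibitem{AD} F.~Albertini and D.~D'Alessandro, \emph{Notions of controllability for bilinear multilevel quantum systems}, IEEE Trans. Automat. Control \textbf{48} (2003) 1399.

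\bibitem{ST} H.-J.~Schmeisser and H.~Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley (1987).

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer (2011).

\bibitem{Mottonen} M.~M\"ott\"onen, J.~J.~Vartiainen, V.~Bergholm and M.~M.~Salomaa, \emph{Transformation of quantum states using uniformly controlled rotations}, Quantum Inf. Comput. \textbf{5} (2005) 467.

\bibitem{SBM} V.~V.~Shende, S.~S.~Bullock and I.~L.~Markov, \emph{Synthesis of quantum-logic circuits}, IEEE Trans. Comput.-Aided Des. \textbf{25} (2006) 1000.

\bibitem{MS} D.~Montgomery and H.~Samelson, \emph{Transformation groups of spheres}, Ann. Math. \textbf{44} (1943) 454.

\end{thebibliography}

\end{document}
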